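\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\So}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\KR}{K_{\R^2}}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal flow around many obstacles]{A sharp criterion for 2D incompressible ideal flow around many obstacles with circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

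\begin{abstract}
We consider the 2D Euler equations outside finitely many obstacles, with arbitrary circulations around them. Lacave, Lopes Filho and Nussenzveig Lopes proved that, for disks with given centers, there exist radii so small that the flows converge to a modified Euler system, in which the circulations survive as a fixed measure added to the vorticity. We replace this implicit smallness by a necessary and sufficient condition, valid for smooth obstacles of any number, shape and position: their virtual mass $\m$ must tend to zero. The proof rests on a scale invariant estimate. For $1<p<2$, the Biot--Savart laws of the perforated domain and of the plane differ in $L^p$ by at most $C_p\m^{1/p-1/2}$ times the total variation of the vorticity and the circulations.

For $n$ disks of radius $\e$ at mutual distance at least $d$, convergence holds as soon as $n\e^2\min\{n,1+\sqrt{\e/d}\}\to0$, and this condition is optimal. For a row of disks along a segment we identify the limit in every regime. In the critical regime $d\sim\e^3$, the segment becomes a partially permeable wall.
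\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with a planar ideal fluid which moves around a large number of fixed obstacles. The circulation around each obstacle is constant in time, so a very small obstacle should act as a pinned point vortex, and a cloud of them as a frozen distribution of vorticity. This picture was justified in \cite{LLL} for disks whose radii are produced by the proof. It cannot be always true, since a row of tiny disks with still tinier gaps behaves like a wall \cite{LM}. Our aim is to decide exactly when it is true.

We call \emph{configuration} a set $\So=\bigcup_{i=1}^n\So_i$, where the $\So_i$ are pairwise disjoint and each is the closure of a smooth bounded Jordan domain. The fluid occupies $\Omega=\R^2\setminus\So$. We fix an arbitrary point $z_i\in\So_i$ in each obstacle. Given $f\in L^\infty_c(\overline\Omega)$ and $(\gamma_i)\in\R^n$, there is a unique vector field $u$ such that
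\begin{equation}\label{divcurl}
\left\{\begin{aligned}
&\dv u=0,\quad\curl u=f&&\text{in }\Omega,\\
&u\cdot\hat n=0&&\text{on }\pd\Omega,\\
&\textstyle\oint_{\pd\So_i}u\cdot\hat\tau\,ds=\gamma_i&&\text{for }i=1,\dots,n,\\
&u(x)\to0&&\text{as }|x|\to\infty,
\end{aligned}\right.
\end{equation}
where the boundaries are oriented counterclockwise. Velocities and vorticities are always extended by zero inside the obstacles. The Biot--Savart law of the plane is denoted by $\KR[\nu]=K*\nu$, with $K(x)=x^\perp/(2\pi|x|^2)$.

We measure the size of a configuration by its \emph{virtual mass}
\begin{equation}\label{defm}
\m(\So):=\inf\Big\{\int_{\R^2}|Dw|^2\ :\ w\in H^1_\loc(\R^2;\R^2),\ Dw=I_2\text{ a.e. in }\So\Big\}.
\end{equation}
The part of the minimal energy located in $\Omega$ is the trace of the added mass matrix of $\So$, translated as one rigid body, and the remaining part is $2|\So|$. Up to a constant factor, $\m$ is also the span of $\Omega$ in the sense of Schiffer \cite{Schiffer,AB}. We will only use the definition. It shows that $\m$ is monotone under inclusion, that $\m(\lambda\So)=\lambda^2\m(\So)$ and that $\m(\So)\ge2|\So|$. For a disk of radius $r$ one finds $\m=4\pi r^2$.

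Now let $\So^k=\bigcup_{i=1}^{n_k}\So_i^k$ be a sequence of configurations contained in a fixed ball $B(0,R_0)$, and let $\Omega^k=\R^2\setminus\So^k$. As in \cite{LLL}, we prescribe initial vorticities $\om_0^k\in C_c^\infty(\R^2)$ and circulations $\gamma_i^k$. We say that these data are \emph{admissible} if the $\om_0^k$ are supported in a fixed ball and, for some $p_0\in(2,\infty]$,
\begin{equation}\label{data}
\om_0^k\rightharpoonup\om_0\ \text{ weak-$*$ in }L^{p_0}(\R^2),\qquad
\mu^k:=\sum_{i=1}^{n_k}\gamma_i^k\delta_{z_i^k}\rightharpoonup\mu\ \text{ weak-$*$ in }\mathcal{BM}(\R^2).
\end{equation}
Here $\mathcal{BM}$ is the space of bounded Radon measures. By the Banach--Steinhaus theorem, $\sum_i|\gamma_i^k|$ is then bounded. Let $(u^k,\om^k)$ be the global classical solution of the Euler equations in $\Omega^k$, given by Kikuchi \cite{Kikuchi}:
\begin{equation}\label{euler}
\left\{\begin{aligned}
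&\pd_t\om^k+u^k\cdot\na\om^k=0\ \text{ in }(0,\infty)\times\Omega^k,\qquad\om^k(0)=\om_0^k|_{\Omega^k},\\
&u^k(t)\text{ solves \eqref{divcurl} in $\Omega^k$ with the data }\om^k(t),\ (\gamma_i^k).
\end{aligned}\right.
\end{equation}

The main result is the following.

\begin{theorem}\label{main}
Let $\So^k\subset B(0,R_0)$ be any sequence of configurations.

{\rm(i)} Assume that $\m(\So^k)\to0$. For all admissible data, there exist a subsequence and a pair $(u,\om)$, with $\om\in L^\infty(\R_+;L^1\cap L^{p_0}(\R^2))$, such that
\begin{itemize}
\item[(a)] $u^k\to u$ strongly in $L^\infty_\loc(\R_+;L^p_\loc(\R^2))$ for every $p\in[1,2)$;
\item[(b)] $\om^k(t)\rightharpoonup\om(t)$ weakly in $L^q(\R^2)$ (weak-$*$ if $q=\infty$), locally uniformly in $t\in\R_+$, for every $q\in[1,p_0]$;
\item[(c)] $\pd_t\om+\dv(u\om)=0$ and $\om(0)=\om_0$ in the sense of distributions;
\item[(d)] $u=\KR[\om+\mu]$; in particular $\dv u=0$, $\curl u=\om+\mu$, and $u$ vanishes at infinity.
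\end{itemize}

{\rm(ii)} Conversely, there are $\om_0^{(1)},\om_0^{(2)}\in C_c^\infty(\R^2)$, depending only on $R_0$, with the following property. Suppose that, for each of these two initial vorticities and for zero circulations, $(u^k,\om^k)$ converges in $\mathcal D'((0,\infty)\times\R^2)$ to a pair satisfying $u=\KR[\om]$. Then $\m(\So^k)\to0$.
\end{theorem}

Thus $\m(\So^k)\to0$ if and only if, for all admissible data, every subsequence has a further subsequence satisfying (a)--(d). The source of this result is a static estimate whose constant does not depend on the geometry in any way.

\begin{theorem}\label{static}
For every $p\in(1,2)$ there is a constant $C_p$, depending only on $p$, such that for every configuration $\So$ and all data $f$, $(\gamma_i)$, the solution of \eqref{divcurl} satisfies
\[
\Big\|u-\KR\Big[f+\sum_{i=1}^n\gamma_i\delta_{z_i}\Big]\Big\|_{L^p(\R^2)}\le C_p\,\m(\So)^{\frac1p-\frac12}\Big(\|f\|_{L^1}+\sum_{i=1}^n|\gamma_i|\Big).
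\]
\end{theorem}

In Theorem~\ref{main}, this bounds $u^k-\KR[\om^k+\mu^k]$ in $L^p(\R^2)$ by $C\m(\So^k)^{1/p-1/2}$ for all times. The exponent is optimal: for one disk of radius $\e$ centered at $z_1$, with $f=0$ and $\gamma_1=1$, the left-hand side equals $c_p\e^{2/p-1}$.

The criterion can be made explicit. We say that a configuration has \emph{type} $(n,\e,d)$ if it consists of $n$ disks of radius $\e$, any two of which are at distance at least $d$. We set
\[
\Lambda(n,\e,d):=n\e^2\min\big\{n,\,1+\sqrt{\e/d}\big\}.
\]

\begin{theorem}\label{disks}
There is a universal constant $C$ such that the following holds.
\begin{itemize}
\item[(i)] Every configuration satisfies $\m(\So)\le C\big(\sum_i\diam\So_i\big)^2$.
\item[(ii)] Every configuration of type $(n,\e,d)$ satisfies $2\pi n\e^2\le\m(\So)\le C\Lambda(n,\e,d)$.
\item[(iii)] Suppose that the types $(n_k,\e_k,d_k)$ are realized in a fixed ball and that $\Lambda(n_k,\e_k,d_k)\not\to0$. Then they are also realized, in a fixed ball, by configurations whose virtual mass does not tend to zero.
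\end{itemize}
\end{theorem}

In particular, the conclusion of \cite[Theorem 1.1]{LLL} holds for disjoint disks with arbitrary centers whenever $n_k\e_k\to0$. If the gaps are at least a fixed multiple of the radius, it holds for all data exactly when the total area $\pi n_k\e_k^2$ tends to zero.

The question which motivated \cite{LLL} was whether a row of disks can reproduce the flow around a wall. Let $\Gamma=[0,1]\times\{0\}$, and consider $n_k$ disks of radius $\e_k$ with
\begin{equation}\label{row}
z_i^k=\Big(\frac{i-1/2}{n_k},0\Big),\qquad d_k:=\frac1{n_k}-2\e_k>0,\qquad\kappa_k:=\frac{\pi}{n_k}\sqrt{\frac{\e_k}{d_k}},
\end{equation}
the $z_i^k$ being the centers. If $u=\na^\perp\psi\in L^2_\loc(\R^2)$, its normal trace $u_2|_\Gamma$ is the derivative, on $(0,1)$, of the trace of $\psi$.

\begin{theorem}\label{wall}
Assume \eqref{row}, with $n_k\to\infty$ and $\kappa_k\to\kappa\in[0,\infty]$. For all admissible data, statements {\rm(a)}, {\rm(b)} and {\rm(c)} hold along a subsequence. For each $t$, $u(t)$ is the unique divergence-free field which vanishes at infinity and satisfies the following.
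\begin{itemize}
\item If $\kappa=0$: $\curl u=\om+\mu$.
\item If $0<\kappa<\infty$: $u\in L^2_\loc(\R^2)$, $u_2|_\Gamma\in L^2(\Gamma)$, and
\begin{equation}\label{critical}
\curl u+\kappa\,\pd_1(u_2\,\delta_\Gamma)=\om+\mu\quad\text{in }\mathcal D'(\R^2).
\end{equation}
\item If $\kappa=\infty$: $u\in L^2_\loc(\R^2)$, $u_2|_\Gamma=0$, and $\curl u=\om+\mu$ against all test functions which are constant near $\Gamma$.
\end{itemize}
\end{theorem}

When $\kappa>0$ we have $\kappa=2\pi\lim(\e_k^3/d_k)^{1/2}$. The case $\kappa=\infty$ is the flow around the impermeable segment, as in \cite{Lacave}, with circulation $\mu(\Gamma)$. Hence a row of disks does approximate a wall with circulation when $d_k\ll\e_k^3$, and only the sum of the circulations is then remembered. In the critical case the fluid may cross $\Gamma$, and the vortex sheet on $\Gamma$ is the frozen measure $\mu$ plus a time-dependent response to the normal velocity.

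Let us compare these statements with the literature. The limit of one shrinking obstacle with circulation is due to Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILL}; see also \cite{Lopes} for bounded domains. The paper \cite{LLL} allows $n_k\to\infty$, but gives no information on $\e_k$. The quantitative results known to us all assume zero circulations, which permits an $L^2$ analysis. For regular arrays, Bonnaillie-No\"el, Lacave and Masmoudi \cite{BLM} gave sufficient conditions for permeability. Lacave and Masmoudi \cite{LM} found the thresholds between permeability and impermeability, in particular $d\sim\e^3$ for a row of disks. They proved the cases $\kappa=0$ and $\kappa=\infty$ of Theorem~\ref{wall} for zero circulations and bounded vorticity. Obstacles with corners were considered by Lacave and Wang \cite{LW}. Porous media with a positive volume fraction were studied by Hillairet, Lacave and Wu \cite{HLW} in a perturbative regime, and by Duerinckx and Gloria \cite{DG} in the periodic case and, conditionally, in the random case. We have not found in earlier work a necessary and sufficient condition for general configurations, a uniform estimate in the presence of circulations, or the limit \eqref{critical} for the Euler equations.

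The technical obstacle, pointed out in \cite{LLL,LM}, is that circulations force one to work in $L^p$ with $p<2$, where the Leray projection is not uniformly bounded. We avoid it by Stampacchia's duality method \cite{Stampacchia}, which turns Theorem~\ref{static} into an $L^\infty$ bound for a problem with perfectly conducting inclusions. To obtain this bound we combine two known ideas. The first is that, in dimension two, the maximum principle and an energy bound yield uniform control even when the conductivity is infinite; Briane and Casado-D\'iaz \cite{BC} proved uniform convergence results on this basis. The second is the use of corrected coordinates, which is classical in homogenization \cite{AL} and appears for the Euler equations in \cite{DG}. The new point is that these coordinates stay within a distance $C\sqrt\m$ of the identity for every configuration, and that this suffices to close a scale invariant estimate. Concerning the other two theorems, part (i) of Theorem~\ref{disks} is a form of a classical comparison between span and length \cite{AB}, the conductance of the gap between two disks goes back to Keller \cite{Keller}, and conditions such as \eqref{critical} are known for thin highly conducting layers \cite{PS}.

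Section~\ref{sec:prelim} introduces the projection on which the analysis is based. Theorem~\ref{static} is proved in Section~\ref{sec:fixed}, Theorem~\ref{main} in Section~\ref{sec:time}, and Theorems~\ref{disks} and~\ref{wall} in Sections~\ref{sec:disks} and~\ref{sec:row}. We end with some comments.

\medskip
\noindent{\it Notation:} $(a,b)^\perp=(-b,a)$, $\R_+=[0,\infty)$ and $G(x)=\frac1{2\pi}\ln|x|$, so that $K=\na^\perp G$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. We fix a radial function $\rho\in C_c^\infty(\{1<|x|<2\})$ with $\rho\ge0$ and $\int\rho=1$. We also fix $\chi\in C_c^\infty(B(0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,2)$, and we set $\chi_R=\chi(\cdot/R)$.

\section{Preliminaries on the div-curl problem}\label{sec:prelim}

In this section the configuration $\So$ is fixed. The constants in the symbols $O(\cdot)$ may depend on it; they only serve to justify truncations at infinity.

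\subsection{Functions which are constant on the obstacles}

Let $\dot H^1=\{v\in H^1_\loc(\R^2):\na v\in L^2\}$ and
\[
\V=\{v\in H^1_\loc(\R^2):\na v=0\text{ a.e. in }\So\},\qquad V=\V\cap\dot H^1.
\]
The space $\V$ is stable under truncations, and under products and smooth compositions of locally Lipschitz elements.

For $h\in H^1_\loc(\R^2)$, let $Qh$ minimize $\|\na g\|_2$ among the $g\in\dot H^1$ such that $\na g=\na h$ in $\So$. Up to a constant, it is characterized by
\begin{equation}\label{orth}
h-Qh\in\V,\qquad\int_{\R^2}\na Qh\cdot\na v=0\quad\text{for all }v\in V.
\end{equation}
Being harmonic in $\Omega$ with finite energy, $Qh$ has a limit at infinity, which we choose equal to zero. Then $Q$ is linear, $Qh=O(|x|^{-1})$ and $\na Qh=O(|x|^{-2})$. If $h$ is smooth, $Qh$ is smooth up to the boundary on both sides of $\pd\Omega$, hence bounded and Lipschitz on $\R^2$.

Replacing $v$ by $\chi_Rv$ and letting $R\to\infty$, we see that \eqref{orth} extends to all $v\in\V$ such that
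\begin{equation}\label{growth}
v=O(\ln|x|),\qquad\na v=O(|x|^{-1})\qquad\text{at infinity}.
\end{equation}
If $\So\subset B(0,R)$, reflecting $h$ across $\pd B(0,R)$ gives a competitor, so that
\begin{equation}\label{QL2}
\|\na Qh\|_2\le\sqrt2\,\|\na h\|_{L^2(B(0,R))}.
\end{equation}

The minimizer in \eqref{defm} is $w=(w_1,w_2)$, with $w_l=Qx_l$. We call
\[
\Phi(x):=x-w(x)
\]
the \emph{corrected coordinates}. The map $\Phi$ is Lipschitz and constant on each obstacle. Therefore $H\circ\Phi\in\V$ for every smooth function $H$.

\subsection{The stream function}

Let $u$ solve \eqref{divcurl}, and set $\nu=f+\sum_i\gamma_i\delta_{z_i}$. The extension of $u$ by zero is bounded and divergence-free in $\R^2$. Hence $u=\na^\perp\psi$, where $\psi\in\V$ is Lipschitz. The Laurent expansion at infinity reads $u=\nu(\R^2)K+O(|x|^{-2})$, so $\psi$ satisfies \eqref{growth}. By Green's formula,
\begin{equation}\label{weak}
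\int_{\R^2}\na\psi\cdot\na v=-\int v\,d\nu\qquad\text{for all compactly supported }v\in V,
\end{equation}
where $v(z_i)$ is the constant value of $v$ on $\So_i$.

The next lemma extends the orthogonality argument used in \cite{BLM} for zero circulations.

\begin{lemma}\label{decomp}
Let $\psi_0=G*(f+\gamma\rho)$, where $\gamma=\sum_i\gamma_i$. Then $\psi=\psi_0-Q\psi_0+v$, where $v\in V$ and
\[
\|\na v\|_2^2=-\sum_{i=1}^n\gamma_i\Big(v(z_i)-\int\rho v\Big).
\]
In particular, if all the $\gamma_i$ vanish, $u=\KR[f]-\na^\perp Q(G*f)$.
\end{lemma}

\begin{proof}
We have $\na(\psi-\psi_0)=O(|x|^{-2})$, so $v:=\psi-\psi_0+Q\psi_0$ belongs to $V$. By \eqref{orth} and \eqref{weak}, every compactly supported $\phi\in V$ satisfies
\[
\int\na v\cdot\na\phi=-\sum_i\gamma_i\Big(\phi(z_i)-\int\rho\phi\Big).
\]
Take $\phi=\chi_R(v-v_R)$, where $v_R$ is the mean of $v$ on $\{2R<|x|<3R\}$. The Poincar\'e inequality on this annulus shows that $\na\phi\to\na v$ in $L^2$ as $R\to\infty$. For large $R$, the right-hand side is the one in the statement.
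\end{proof}

\section{Estimates for fixed time}\label{sec:fixed}

Theorem~\ref{static} will follow from two propositions. Throughout this section, $C$ is a universal constant and $C_q$ depends only on $q$. For $q\in(2,\infty)$ we write $\alpha=1-2/q\in(0,1)$.

The first proposition compares the corrected coordinates with the identity.

\begin{proposition}\label{propW}
Every configuration satisfies $\|w\|_\infty\le C\,\m(\So)^{1/2}$.
\end{proposition}

The second one is the dual form of Theorem~\ref{static}.

\begin{proposition}\label{propQ}
For every configuration, every $q\in(2,\infty)$ and every $h\in C_c^\infty(\R^2)$,
\[
\|Qh\|_\infty\le C_q\,\m(\So)^{\alpha/2}\|\na h\|_q.
\]
\end{proposition}

Both inequalities are invariant under dilations. In Subsections~\ref{sub:lemmas}--\ref{sub:dual} we therefore assume that
\[
\m(\So)=\|Dw\|_2^2=1,
\]
and we set $W:=\|w\|_\infty$, which is finite.

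\subsection{Circles and averages}\label{sub:lemmas}

We define
\[
A(y,r)=\{r<|x-y|<2r\},\qquad\langle g\rangle_{y,r}=\int g(y+rz)\rho(z)\,dz.
\]
We will pass from the value of $Qh$ at a point to its values on a circle, then to an average, and finally estimate this average.

\begin{lemma}\label{maxp}
Let $h$ be smooth, $q\in(2,\infty)$ and $B=B(y,s)$. Then
\[
|Qh(y)|\le\max_{\pd B}|Qh|+C_qs^\alpha\|\na h\|_{L^q(B)}.
\]
\end{lemma}

\begin{proof}
Let $\phi=h-Qh$, $D=\|\na h\|_{L^q(B)}$ and $t_0=\max_{\pd B}\phi$. For $t\ge t_0$, set
\[
v=(\phi-t)_+\one_B,\qquad a(t)=|\{x\in B:\phi(x)>t\}|.
\]
The function $v$ is Lipschitz and its gradient vanishes a.e. in $\So$. Thus $v\in V$, even if $\pd B$ cuts through some obstacles. By \eqref{orth},
\[
\|\na v\|_2^2=\int\na\phi\cdot\na v=\int\na h\cdot\na v\le D\,a(t)^{\alpha/2}\|\na v\|_2.
\]
With the Sobolev inequality $\|v\|_2\le C\|\na v\|_1$, we obtain for $t'>t$
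\[
(t'-t)a(t')\le\|v\|_1\le Ca(t)^{1/2}\|\na v\|_1\le Ca(t)\|\na v\|_2\le CD\,a(t)^{1+\alpha/2}.
\]
By Stampacchia's iteration \cite[Lemme 4.1]{Stampacchia}, a non-negative non-increasing function with this property vanishes for $t\ge t_0+C_qD\,a(t_0)^{\alpha/2}$. Hence $\phi(y)\le\max_{\pd B}\phi+C_qDs^\alpha$. Morrey's inequality bounds the oscillation of $h$ on $B$ by $C_qDs^\alpha$. This gives the required bound for $-Qh(y)$, and we conclude by changing $h$ into $-h$.
\end{proof}

\begin{lemma}\label{point}
Let $h$ be smooth and $q\in(2,\infty)$. For all $y\in\R^2$ and $r>0$,
\[
|Qh(y)|\le|\langle Qh\rangle_{y,r}|+C\|\na Qh\|_{L^2(A(y,r))}+C_qr^\alpha\|\na h\|_{L^q(B(y,2r))}.
\]
\end{lemma}

\begin{proof}
Let $g$ be Lipschitz. The Poincar\'e inequality bounds the norm of $g-\langle g\rangle_{0,1}$ in $H^1(A(0,1))$ by $C\|\na g\|_{L^2(A(0,1))}$. By Fubini's theorem, the same bound holds in $H^1(\pd B(0,s))$, hence in $L^\infty(\pd B(0,s))$, for some $s\in(1,2)$. After rescaling, we find $s\in(r,2r)$ such that
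\[
\max_{\pd B(y,s)}|Qh-\langle Qh\rangle_{y,r}|\le C\|\na Qh\|_{L^2(A(y,r))}.
\]
It remains to apply Lemma~\ref{maxp} on $B(y,s)$.
\end{proof}

\begin{lemma}\label{average}
Let $h$ be smooth. For all $y\in\R^2$ and $r\ge W$,
\[
|\langle Qh\rangle_{y,r}|\le C(1+W)\sum_{j\ge0}\frac{\|\na Qh\|_{L^2(B(y,2^jr))}}{2^jr}.
\]
\end{lemma}

\begin{proof}
Let $H=G*\big(r^{-2}\rho((\cdot-y)/r)\big)$ and $\lambda(x)=r+|x-y|$. Then $|\na H|\le C/\lambda$ and $|\na^2H|\le C/\lambda^2$. The function $H\circ\Phi$ belongs to $\V$ and satisfies \eqref{growth}, so it may be used in \eqref{orth}:
\[
\langle Qh\rangle_{y,r}=\int Qh\,\Delta H=-\int\na Qh\cdot\na H=-\int\na Qh\cdot\na(H-H\circ\Phi).
\]
Since $|\Phi(x)-x|\le W\le r$, we have $\lambda\ge\lambda(x)/2$ on the segment $[x,\Phi(x)]$. Consequently
\[
|\na(H-H\circ\Phi)|\le|\na H-(\na H)\circ\Phi|+|Dw|\,|(\na H)\circ\Phi|\le\frac{CW}{\lambda^2}+\frac{C|Dw|}{\lambda}.
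\]
Decompose the plane into $D_0=B(y,r)$ and $D_j=A(y,2^{j-1}r)$, $j\ge1$. As $\|Dw\|_2=1$, the norm of the right-hand side in $L^2(D_j)$ is at most $C(W+1)/(2^jr)$. We conclude by the Cauchy--Schwarz inequality on each $D_j$.
\end{proof}

\subsection{The corrected coordinates (proof of Proposition~\ref{propW})}

We may assume that $W\ge1$. Let $J\ge0$ be the integer such that $W\le2^J<2W$, and fix $y\in\R^2$ and $l\in\{1,2\}$. Since $\|\na w_l\|_2\le1$, Lemma~\ref{average} with $h=x_l$ gives $|\langle w_l\rangle_{y,2^J}|\le C$. By the Poincar\'e inequality,
\[
|\langle w_l\rangle_{y,2r}-\langle w_l\rangle_{y,r}|\le C\|\na w_l\|_{L^2(B(y,4r))}\le C\qquad\text{for all }r>0.
\]
Hence $|\langle w_l\rangle_{y,1}|\le C(1+J)$. Lemma~\ref{point}, with $r=1$ and $q=4$, yields $|w_l(y)|\le C(1+J)$. Taking the supremum over $y$, we obtain $W\le C(1+\ln W)$. Thus $W$ is bounded by a universal constant $W_0\ge1$. \qed

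\subsection{The dual problem (proof of Proposition~\ref{propQ})}\label{sub:dual}

We normalize $\|\na h\|_q=1$ and write $g=Qh$ and $L=\|g\|_\infty<\infty$. Fix $y\in\R^2$.

\medskip
{\bf Step 1: local energy.} Let $r\ge W_0$ and $\eta=\chi_r(\Phi-y)$. This cutoff function belongs to $V$, equals $1$ on $B(y,r)$ and vanishes outside $B(y,4r)$. Moreover,
\[
\|\na\eta\|_2\le Cr^{-1}\|D\Phi\|_{L^2(B(y,4r))}\le Cr^{-1}(r+1)\le C.
\]
The function $\phi=h-h(y)-g$ belongs to $\V$, and $|\phi|\le C_qr^\alpha+L$ on $B(y,4r)$ by Morrey's inequality. Taking $v=\eta^2\phi$ in \eqref{orth}, we get
\[
\int\eta^2|\na g|^2=\int\eta^2\na g\cdot\na h+2\int\eta\phi\,\na g\cdot\na\eta.
\]
Therefore
\begin{equation}\label{cacc}
\|\na g\|_{L^2(B(y,r))}\le\|\eta\na h\|_2+2\|\phi\na\eta\|_2\le C_q(r^\alpha+L)\qquad\text{for all }r\ge W_0.
\end{equation}

{\bf Step 2: averages.} We insert \eqref{cacc} into Lemma~\ref{average}. The series converges because $\alpha<1$, and we find
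\begin{equation}\label{avg}
|\langle g\rangle_{y,r}|\le C_q(1+L/r)\qquad\text{for all }r\ge W_0.
\end{equation}

{\bf Step 3: choice of a scale.} Let $N\ge1$ be an integer with $2^N\ge W_0$. The $N$ annuli $A(y,2^j)$, $N\le j<2N$, are disjoint and contained in $B(y,4^N)$. By \eqref{cacc}, one of them satisfies
\[
\|\na g\|_{L^2(A(y,2^j))}\le C_qN^{-1/2}(4^N+L).
\]
Lemma~\ref{point} with $r=2^j$, together with \eqref{avg}, gives
\[
|g(y)|\le C_q4^N+C_q\big(2^{-N}+N^{-1/2}\big)L.
\]
We choose $N$, depending only on $q$, so that the coefficient of $L$ is at most $1/2$. The supremum over $y$ then gives $L\le C_q$. \qed

\subsection{Duality (proof of Theorem~\ref{static})}

Let $q=p/(p-1)$, so that $\alpha/2=1/p-1/2$. Set $\tilde\psi=\psi-G*\nu$. Its gradient is locally in $L^p$ and is $O(|x|^{-2})$ at infinity, so it belongs to $L^p(\R^2)$.

Let $h\in C_c^\infty(\R^2)$. Since $\psi\in\V$ satisfies \eqref{growth}, we have $\int\na\psi\cdot\na Qh=0$. Moreover, \eqref{weak} holds for $v=h-Qh$: apply it to $\chi_Rv$ and use the decay of $Qh$. Hence
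\[
\int\na\psi\cdot\na h=\int\na\psi\cdot\na(h-Qh)=-\int(h-Qh)\,d\nu.
\]
On the other hand, $\int\na(G*\nu)\cdot\na h=-\int h\,d\nu$. By Proposition~\ref{propQ},
\begin{equation}\label{dual}
\Big|\int\na\tilde\psi\cdot\na h\Big|=\Big|\int Qh\,d\nu\Big|\le C_q\,\m(\So)^{\frac1p-\frac12}\|\nu\|_{\mathcal{BM}}\|\na h\|_q.
\end{equation}

Any $F\in C_c^\infty(\R^2;\R^2)$ can be written $F=\na h_1+\na^\perp h_2$, with $h_1=G*\dv F$ and $h_2=G*\curl F$. The Calder\'on--Zygmund inequality gives $\|\na h_1\|_q\le C_q\|F\|_q$. As $h_l=O(|x|^{-1})$, we have $\na(\chi_Rh_l)\to\na h_l$ in $L^q$. It follows that $\int\na\tilde\psi\cdot\na^\perp h_2=0$ and that \eqref{dual} applies to $h_1$. Taking the supremum over $\|F\|_q\le1$ ends the proof. \qed

\section{Time evolution}\label{sec:time}

We now consider the solutions of \eqref{euler} for admissible data. The vorticity $\om^k$ is carried by a measure preserving flow of $\overline{\Omega^k}$. It is thus bounded and compactly supported at each time, and its $L^q$ norms are conserved. We fix a finite exponent $s\in(2,p_0]$, with conjugate $s'\in(1,2)$.

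Since $K\in L^{s'}+(L^3\cap L^\infty)$, we have $\|\KR[f]\|_\infty\le C\|f\|_{L^1\cap L^s}$, and by density $\KR[f]$ is continuous and vanishes at infinity for $f\in L^1\cap L^s$. The map $x\mapsto K(x-\cdot)$ is continuous with values in $L^{s'}+L^3$. Therefore:
\begin{equation}\label{compactK}
\begin{gathered}
\text{if $f^k$ is bounded in $L^1\cap L^s$ and $f^k\rightharpoonup f$ in $L^s$,}\\
\text{then $\KR[f^k]\to\KR[f]$ locally uniformly.}
\end{gathered}
\end{equation}

\subsection{Compactness of the vorticity}

The following result requires no smallness of the obstacles.

\begin{proposition}\label{compact}
For any configurations $\So^k\subset B(0,R_0)$ and any admissible data, there exist a subsequence and $\om\in L^\infty(\R_+;L^1\cap L^{p_0})$ such that {\rm(b)} holds and $\KR[\om^k]\to\KR[\om]$ locally uniformly on $\R_+\times\R^2$, the limit being continuous. If, in addition, $|\So^k|\to0$ and {\rm(a)} holds for some $u$, then {\rm(c)} holds.
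\end{proposition}

\begin{proof}
By monotonicity, $\m(\So^k)\le4\pi R_0^2$. Theorem~\ref{static} then shows that $u^k(t)$ is bounded in $L^{s'}+L^\infty$, uniformly in $k$ and $t$. Hence $u^k\om^k$ is bounded in $L^\infty(\R_+;L^1(\R^2))$. As $\om^k$ and $|\om^k|$ are both transported, every $\varphi\in C^1(\R^2)$ with bounded gradient satisfies
\[
\Big|\frac d{dt}\int\om^k\varphi\Big|+\Big|\frac d{dt}\int|\om^k|\varphi\Big|\le C\|\na\varphi\|_\infty.
\]
With $\varphi=1-\chi_R$ and $R$ large, we get $\int_{|x|>3R}|\om^k(t)|\le Ct/R$.

By Ascoli's theorem and a diagonal extraction, $\int\om^k(t)\varphi$ converges locally uniformly in $t$ for all $\varphi\in C_c^1(\R^2)$. The bound in $L^1\cap L^{p_0}$ gives (b) for $q>1$, with a weakly continuous limit. The estimate of the tails gives (b) for $q=1$. If $t_k\to t$, then $\om^k(t_k)\rightharpoonup\om(t)$ in $L^s$, so the assertions on $\KR[\om^k]$ follow from \eqref{compactK}.

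Since $u^k$ is tangent to the boundary, every $\varphi\in C_c^\infty(\R_+\times\R^2)$ satisfies
\[
\int_0^\infty\!\!\int_{\R^2}\om^k(\pd_t\varphi+u^k\cdot\na\varphi)\,dx\,dt+\int_{\Omega^k}\om_0^k\,\varphi(0,\cdot)\,dx=0.
\]
Under the additional assumptions, $u^k$ converges strongly in $L^{s'}_\loc$, $\om^k$ converges weakly in $L^s$, and $\one_{\Omega^k}\om_0^k\rightharpoonup\om_0$. We may pass to the limit, which gives (c).
\end{proof}

\subsection{Passing to the limit (proof of Theorem~\ref{main}(i))}

We take the subsequence of Proposition~\ref{compact} and define $u=\KR[\om+\mu]$. Let $p\in(1,2)$, and write
\[
u^k-u=\big(u^k-\KR[\om^k+\mu^k]\big)+\KR[\om^k-\om]+\KR[\mu^k-\mu].
\]
The first term tends to zero in $L^\infty(\R_+;L^p(\R^2))$ by Theorem~\ref{static}. The second tends to zero locally uniformly.

For the third, let $B$ be any ball. The map $y\mapsto K(\cdot-y)$ is continuous from $\overline{B(0,R_0)}$ to $L^p(B)$. It is thus a uniform limit of finite sums $\sum_j\theta_j(y)K(\cdot-y_j)$ with continuous $\theta_j$. The measures $\mu^k-\mu$ are bounded, supported in $\overline{B(0,R_0)}$, and tend to zero weak-$*$. Hence $\KR[\mu^k-\mu]\to0$ in $L^p(B)$.

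This proves (a). Since $2|\So^k|\le\m(\So^k)\to0$, Proposition~\ref{compact} gives (c). \qed

\subsection{Necessity of the condition (proof of Theorem~\ref{main}(ii))}

Let $a_1=(-1,R_0+3)$, $a_2=(1,R_0+3)$ and $\om_0^{(l)}=\rho(\cdot-a_l)$. These functions vanish on $B(0,R_0)$, where $G*\om_0^{(l)}=G(\cdot-a_l)$. Choose $h_l\in C_c^\infty(\R^2)$ equal to $G(\cdot-a_l)$ on $B(0,R_0)$. We denote by $Q^k$ the operator associated with $\So^k$. It suffices to show that $\m(\So^k)\to0$ along a subsequence of any given subsequence, so we may extract freely.

\medskip
{\bf Step 1: $\|\na Q^kh_l\|_2\to0$.} Consider the solution with initial vorticity $\om_0^{(l)}$ and zero circulations. By Lemma~\ref{decomp},
\[
E^k(t):=u^k(t)-\KR[\om^k(t)]=-\na^\perp Q^k(G*\om^k(t)),\qquad E^k(0)=-\na^\perp Q^kh_l.
\]
By the assumption and Proposition~\ref{compact}, $E^k\to0$ in $\mathcal D'((0,\infty)\times\R^2)$. By \eqref{QL2},
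\[
\|E^k(t)-E^k(0)\|_2\le\sqrt2\,\|\KR[\om^k(t)]-\KR[\om^k(0)]\|_{L^2(B(0,R_0))}.
\]
Proposition~\ref{compact} therefore gives
\[
\lim_{\tau\to0}\ \limsup_{k\to\infty}\ \sup_{0\le t\le\tau}\|E^k(t)-E^k(0)\|_2=0.
\]
We test $E^k$ against $\theta(t)\na^\perp h_l(x)$, where $\theta\in C_c^\infty(0,\tau)$ is non-negative with integral one. Letting $k\to\infty$ and then $\tau\to0$, we get $\int E^k(0)\cdot\na^\perp h_l\to0$. This proves the claim, since \eqref{orth} gives
\[
\|\na Q^kh_l\|_2^2=\int\na Q^kh_l\cdot\na h_l=-\int E^k(0)\cdot\na^\perp h_l.
\]

{\bf Step 2: change of coordinates.} Let $h=(h_1,h_2)$ and $v^k=h-Q^kh+c^k$, with $c^k\in\R^2$. The map $v^k$ is constant on each obstacle, and $Dv^k\to Dh$ in $L^2$. By the Poincar\'e inequality, we can choose $c^k$ and a subsequence so that $v^k\to h$ almost everywhere.

The map $x\mapsto(G(x-a_1),G(x-a_2))$ is a diffeomorphism from the half-plane $\{x_2<R_0+3\}$ onto its image. Hence there exists $\Theta\in C_c^\infty(\R^2;\R^2)$ such that $\Theta(h(x))=x$ on $B(0,R_0)$. Then $\Theta(h)-\Theta(v^k)$ is a competitor in \eqref{defm}, and
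\[
\m(\So^k)^{1/2}\le\|(D\Theta(h)-D\Theta(v^k))Dh\|_2+\|D\Theta\|_\infty\|Dh-Dv^k\|_2.
\]
The right-hand side tends to zero by dominated convergence. \qed

\section{Size of the disks and distance between them}\label{sec:disks}

In this section we prove Theorem~\ref{disks}. For two disks of radius $\e$ at distance $d$, the width of the gap at height $s$ above the line of centers is
\begin{equation}\label{ell}
\ell(s)=d+2\e-2\sqrt{\e^2-s^2},\qquad d+\frac{s^2}\e\le\ell(s)\le d+\frac{2s^2}\e\qquad(|s|\le\e).
\end{equation}

\subsection{Obstacles without separation (proof of (i))}

Let $D=\sum_i\diam\So_i$, and let $P_l$ be the projection of $\So$ on the $l$-th axis, so that $|P_l|\le D$. The map $\Phi^0$ with components $x_l-|P_l\cap(-\infty,x_l]|$ is $1$-Lipschitz, is constant on each obstacle, and satisfies $|\Phi^0(x)-x|\le2D$.

Take a smooth partition of unity subordinate to the squares $Dj+(-D,D)^2$, $j\in\mathbb Z^2$, with gradients bounded by $C/D$, and compose it with $\Phi^0$. We obtain a partition of unity $(\eta_j)\subset\V$ with $|\na\eta_j|\le C/D$. Each $\eta_j$ is supported in a square of side $3D$, and at most four of them are non-zero at any point.

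Let $E_j$ be the projection on the first axis of the union of the obstacles on which $\eta_j\ne0$. Then $|E_j|\le D$ and $\sum_j|E_j|\le4D$. Set
\[
g(x)=\sum_j\eta_j(x)\,\big|E_j\cap(-\infty,x_1]\big|.
\]
In $\So$ we have $\na g=\sum_j\eta_j\,(1,0)=(1,0)$. By the bounded overlap of the supports,
\[
\|\na g\|_2^2\le C\sum_j\big(|E_j|^2+D|E_j|\big)\le CD^2.
\]
The second component of the competitor is built in the same way. \qed

\subsection{Separated disks (proof of (ii))}

The lower bound is $\m\ge2|\So|$, and (i) gives $\m\le Cn^2\e^2$. It remains to prove that $\m\le Cn\e^2(1+\sqrt{\e/d})$.

Let $z_i$ be the centers, $\delta_i=\dist(\cdot,\So_i)$, and $N_i=\{j\ne i:|z_i-z_j|\le3\e\}$. Comparing areas, $N_i$ has at most $15$ elements. The function
\[
\eta_i=\Big(1-\frac{\delta_i}\e\Big)_+\prod_{j\in N_i}\frac{\delta_j}{\delta_i+\delta_j}
\]
equals $1$ on $\So_i$, and vanishes on the other disks and outside $B(z_i,2\e)$. It satisfies
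\[
|\na\eta_i|\le\frac1\e+\sum_{j\in N_i}\frac1{\delta_i+\delta_j}.
\]
For $j\in N_i$, use coordinates in which $z_i$ and $z_j$ are $(\mp a,0)$, with $\e+d/2\le a\le3\e/2$. On $B(z_i,2\e)$ we have $\delta_i+\delta_j\ge|x_1|$ and
\[
\delta_i+\delta_j\ge2\sqrt{a^2+x_2^2}-2\e\ge d+\frac{x_2^2}{2\e}.
\]
Hence
\[
\int_{B(z_i,2\e)}\frac{dx}{(\delta_i+\delta_j)^2}\le C\int_{\R^2}\frac{dx}{(|x_1|+d+x_2^2/\e)^2}=C\int_\R\frac{2\,dx_2}{d+x_2^2/\e}\le C\sqrt{\e/d}.
\]
The map $\sum_i\eta_i(x)(x-z_i)$ is a competitor in \eqref{defm}. Its terms have bounded overlap, and each has energy at most $C\e^2(1+\sqrt{\e/d})$. \qed

\subsection{Optimality (proof of (iii))}

We work along a subsequence on which $\Lambda\ge c>0$, and we omit the index $k$. If $n\e^2\not\to0$, the lower bound in (ii) concludes. Otherwise $\min\{n,1+\sqrt{\e/d}\}\to\infty$, and for large $k$
\[
\e\le\tfrac12,\qquad d\le\tfrac\e2,\qquad n\e\ge\sqrt c,\qquad n\e^2\sqrt{\e/d}\ge\tfrac c2.
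\]
Let $N=\min\{n,\lfloor1/\e\rfloor\}$, so that $\min\{\sqrt c,1/2\}\le N\e\le1$. We place the disks in horizontal rows of $N$ disks with gaps $d$, the axes of consecutive rows being $3\e$ apart. There are $J=\lfloor n/N\rfloor$ complete rows, with $JN\ge n/2$, and possibly one incomplete row. Since $J\e\le n\e^2/(N\e)$ is bounded, these configurations lie in a fixed ball.

Suppose that $\m\to0$. By Proposition~\ref{propW}, $\|w_1\|_\infty\le N\e/4$ for large $k$. Consider a horizontal line at height $s$ above the axis of a complete row, with $|s|\le\sqrt{\e d}$. It meets each disk of the row along a chord of length at least $\e$, on which $\pd_1w_1=1$. So $w_1$ increases by at least $N\e$ along the chords, while its oscillation is at most $N\e/2$. The integral of $|\pd_1w_1|$ over the gaps is therefore at least $N\e/2$.

By \eqref{ell}, the gaps have total length at most $3Nd$. Hence the integral of $|\pd_1w_1|^2$ along the line is at least $N\e^2/(12d)$. Integrating in $s$ and summing over the rows, we obtain
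\[
\m\ge\tfrac16JN\e^2\sqrt{\e/d}\ge c/24,
\]
which is a contradiction. \qed

\section{Flow across a row of disks}\label{sec:row}

In this section we prove Theorem~\ref{wall}, often omitting the index $k$. Since $n\e\le1/2$, we have $4\Lambda(n,\e,d)\le1/n+\kappa_k/\pi$. The case $\kappa=0$ thus follows from Theorems~\ref{main} and~\ref{disks}, the uniqueness of $u$ being Liouville's theorem.

From now on $\kappa\in(0,\infty]$. Then $d/\e\to0$ and $2n\e\to1$, and we take $k$ large. In terms of the stream function $\psi\in H^1_\loc(\R^2)$, the limit problem with vorticity $f$ reads
\begin{equation}\label{limitweak}
\int_{\R^2}\na\psi\cdot\na\varphi+\kappa\int_\Gamma\pd_1\psi\,\pd_1\varphi=-\int f\varphi-\int\varphi\,d\mu,
\end{equation}
with $\na\psi\to0$ at infinity. If $\kappa<\infty$, we require $\psi|_\Gamma\in H^1(0,1)$, and $\varphi\in C_c^\infty(\R^2)$ is arbitrary. If $\kappa=\infty$, we require $\psi|_\Gamma$ to be constant, $\varphi$ is constant near $\Gamma$, and the integral on $\Gamma$ is omitted. The theorem will follow from a statement at fixed time.

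\begin{proposition}\label{rowstatic}
Let $s>2$, and let $f^k\in L_c^\infty(\overline{\Omega^k})$ be bounded in $L^1\cap L^s$, with $f^k\rightharpoonup f$ in $L^s$. Assume that $\mu^k\rightharpoonup\mu$ as in \eqref{data}. Then \eqref{limitweak} has a solution $\psi$, unique up to a constant. The solutions $u^k$ of \eqref{divcurl} with data $f^k$, $(\gamma_i^k)$ converge to $\na^\perp\psi$ in $L^p_\loc(\R^2)$ for every $p\in[1,2)$.
\end{proposition}

\subsection{The energy in the gaps}

For $i=1,\dots,n-1$, let
\[
T_i=\Big\{|x_2|<\frac\e2,\ \Big|x_1-\frac in\Big|<\frac{\ell(x_2)}2\Big\},\qquad\sigma=\int_{-\e/2}^{\e/2}\frac{dx_2}{\ell(x_2)}.
\]
Each horizontal section of $T_i$ joins $\So_i$ to $\So_{i+1}$. The substitution $x_2=\sqrt{\e d}\,t$ and dominated convergence, using \eqref{ell}, give $\sigma\sim\pi\sqrt{\e/d}$. Therefore
\begin{equation}\label{sigma}
\sigma/n\to\kappa.
\end{equation}
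Let $\V^k$ be the space $\V$ associated with $\So^k$. For $v\in\V^k$, let $Iv$ be the continuous function on $[0,1]$ which equals $v(z_i)$ at $(i-1/2)/n$, is affine between these points, and is constant on the two end intervals. We write $B=B(0,2)$.

\begin{lemma}\label{trace}
There is $C$ independent of $k$ such that, for all $v\in\V^k$,
\begin{equation}\label{gap}
\frac\sigma n\int_0^1|(Iv)'|^2\le\int_B|\na v|^2,\qquad\max_i\Big|v(z_i)-\int\rho v\Big|\le C\|\na v\|_{L^2(B)}.
\end{equation}
If $v^k\in\V^k$ and $v^k\rightharpoonup v$ in $H^1(B)$, then $Iv^k\rightharpoonup v|_\Gamma$ in $H^1(0,1)$. If moreover $\kappa=\infty$, then $v|_\Gamma$ is constant.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality on the horizontal sections gives
\[
\int_{T_i}|\pd_1v|^2\ge\sigma\,|v(z_{i+1})-v(z_i)|^2.
\]
Summing over $i$ yields the first inequality. By \eqref{sigma}, it implies $|v(z_i)-v(z_j)|\le C\|\na v\|_{L^2(B)}$. The mean of the $v(z_i)$ is the mean of $v$ on $\Gamma\cap\So^k$, a set of length $2n\e\ge1/2$. By the trace and Poincar\'e inequalities, this mean differs from $\int\rho v$ by at most $C\|\na v\|_{L^2(B)}$. This proves the second inequality.

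Now let $v^k\rightharpoonup v$. By \eqref{gap}, $Iv^k$ is bounded in $H^1(0,1)$, and $(Iv^k)'\to0$ in $L^2$ if $\kappa=\infty$. We have $|Iv^k-v^k|\le Cn^{-1/2}$ on $\Gamma\cap\So^k$, whose length tends to $1$. Moreover $v^k\to v$ in $L^2(\Gamma)$, by compactness of the trace. Hence $Iv^k\to v|_\Gamma$ in measure, which identifies the limit.
\end{proof}

\subsection{Oscillating test functions}

Let $\xi=1/(n\ell(x_2))$ on $\bigcup_iT_i$, and $\xi=0$ elsewhere. Then $\|\xi\|_2^2\le\sigma/n$.

\begin{lemma}\label{test}
Assume that $0<\kappa<\infty$, and let $\varphi\in C_c^\infty(\R^2)$. There are Lipschitz functions $\varphi^k\in\V^k$, supported in a fixed ball, such that $\varphi^k\to\varphi$ uniformly and
\[
\Big\|\na\varphi^k-\na\varphi-\sum_{i=1}^{n-1}\pd_1\varphi\big(\tfrac in,0\big)\,\one_{T_i}\,(\xi,0)\Big\|_2\to0.
\]
\end{lemma}

\begin{proof}
Let $b$ be the even continuous function which equals $\ell$ on $[0,\e/2]$, is constant on $[\e/2,\e]$, is affine on $[\e,2\e]$, and equals $1/n$ on $[2\e,\infty)$. Then $b\le1/n$ everywhere, $b\le\ell$ on $[-\e,\e]$, and $b\ge\e/4$ outside $[-\e/2,\e/2]$. For $|x_2|\le2\e$ we have $|b'|\le C|x_2|/\e$ and $b\ge x_2^2/(16\e)$, so that $|b'|^2/b\le C/\e$.

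With $\zeta(t)=\min\{1,(t+1/2)_+\}$, we define
\begin{align*}
X(x)&=\frac1{2n}+\min\{x_1,0\}+(x_1-1)_++\frac1n\sum_{i=1}^{n-1}\zeta\Big(\frac{x_1-i/n}{b(x_2)}\Big),\\
Y(x)&=\operatorname{sign}(x_2)\,(|x_2|-\e)_+.
\end{align*}
The map $(X,Y)$ is Lipschitz, equals $z_i$ on $\So_i$, and differs from the identity by at most $2/n$. Clearly $\na Y\to(0,1)$ in $L^2_\loc$.

The function $\pd_1X-1-\xi$ is bounded independently of $k$. It vanishes outside the three strips $\{|x_2|\le2\e\}$, $\{0\le x_1\le\frac1{2n}\}$ and $\{1-\frac1{2n}\le x_1\le1\}$. So it tends to zero in $L^2_\loc$.

Finally, $|\pd_2X|\le|b'|/(2nb)$ on the $n-1$ disjoint sets $\{|x_1-i/n|<b(x_2)/2\}$, and $\pd_2X=0$ elsewhere. Hence
\[
\|\pd_2X\|_2^2\le\frac1{4n}\int_{-2\e}^{2\e}\frac{|b'|^2}b\le\frac Cn.
\]
We set $\varphi^k=\varphi(X,Y)$. The conclusion follows from the chain rule, because $\|\xi\|_2$ is bounded and $|(X,Y)-(i/n,0)|\le1/n$ on $T_i$.
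\end{proof}

\subsection{The limit problem (proof of Proposition~\ref{rowstatic})}\

{\bf Step 1: compactness.} We apply Lemma~\ref{decomp} and estimate its two terms by \eqref{QL2} and \eqref{gap}. With $\gamma^k=\sum_i\gamma_i^k$ and $U^k:=u^k-\KR[f^k+\gamma^k\rho]$, this gives
\[
\|U^k\|_2\le C\Big(\|f^k\|_{L^1\cap L^s}+\sum_i|\gamma_i^k|\Big)\le C.
\]
Normalize the stream functions by $\int\rho\psi^k=0$. Along a subsequence, $\psi^k\rightharpoonup\psi$ in $H^1_\loc(\R^2)$. The weak limit of $U^k$ belongs to $L^2(\R^2)$ and is harmonic outside $\overline B$, so it vanishes at infinity. By \eqref{compactK}, so does $\na\psi$.

The field $u^k-\KR[f^k]$ is harmonic in $\Omega^k$ and bounded in $L^2_\loc$. Hence $u^k\to\na^\perp\psi$ locally uniformly in $\R^2\setminus\Gamma$. Together with the bound in $L^2_\loc(\R^2)$, this gives strong convergence in $L^p_\loc(\R^2)$ for $p<2$. By Lemma~\ref{trace}, $\psi|_\Gamma$ belongs to $H^1(0,1)$, and it is constant if $\kappa=\infty$.

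\medskip
{\bf Step 2: the equation.} If $\kappa=\infty$, a test function which is constant near $\Gamma$ belongs to $\V^k$ for large $k$, and \eqref{limitweak} is the limit of \eqref{weak}.

If $\kappa<\infty$, we use in \eqref{weak} the function $\varphi^k$ of Lemma~\ref{test}. The right-hand side converges to that of \eqref{limitweak}. Integrating along the horizontal sections of $T_i$, we find
\[
\int_{T_i}\xi\,\pd_1\psi^k=\frac\sigma n\big(\psi^k(z_{i+1})-\psi^k(z_i)\big)=\frac\sigma n\int_{(i-1/2)/n}^{(i+1/2)/n}(I\psi^k)'.
\]
It follows that
\[
\int\na\psi^k\cdot\na\varphi^k=\int\na\psi^k\cdot\na\varphi+\frac\sigma n\int_0^1(I\psi^k)'(x_1)\,\pd_1\varphi(x_1,0)\,dx_1+o(1).
\]
By \eqref{sigma} and Lemma~\ref{trace}, this converges to the left-hand side of \eqref{limitweak}.

\medskip
{\bf Step 3: uniqueness.} Let $\psi$ be the difference of two solutions. It is harmonic outside $\Gamma$, and its gradient vanishes at infinity. Its flux through large circles is zero, as we see with a test function equal to $1$ near $\Gamma$. After subtracting a constant, $\psi=O(|x|^{-1})$ and $\na\psi=O(|x|^{-2})$.

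We claim that $\chi_R\psi$ may be used as a test function for large $R$. Write
\[
\chi_R\psi=\theta(x_1)\chi(0,x_2)+v,
\]
where $\theta\in H^1(\R)$ is a compactly supported extension of $\psi|_\Gamma$. If $\kappa=\infty$, we take $\theta$ smooth and constant near $[0,1]$. If $\kappa<\infty$, mollifying $\theta$ approximates the first term both in $H^1(\R^2)$ and in $H^1(\Gamma)$. The function $v$ has zero trace on $\Gamma$, and the endpoints of $\Gamma$ have zero capacity. So $v$ is a limit in $H^1(\R^2)$ of test functions vanishing near $\Gamma$. This proves the claim.

Letting $R\to\infty$, we obtain $\na\psi=0$. In particular, the whole sequence converges in Step~1. \qed

\subsection{End of the proof of Theorem~\ref{wall}}

We take the subsequence of Proposition~\ref{compact}, and we define $u(t)=\na^\perp\psi$, where $\psi$ solves \eqref{limitweak} with $f=\om(t)$. Whenever $t_k\to t$, we have $\om^k(t_k)\rightharpoonup\om(t)$ in $L^s$, so $u^k(t_k)\to u(t)$ in $L^p_\loc$ by Proposition~\ref{rowstatic}. Since this holds for every such sequence of times, $u$ is continuous with values in $L^p_\loc$ and the convergence is locally uniform in time. This is (a). As $|\So^k|\le\pi/(4n_k)$, Proposition~\ref{compact} gives (c). \qed

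\section{Final remarks and comments}

\subsection{Permeability with and without circulation}

Part (ii) of Theorem~\ref{main} involves only zero circulations, whereas part (i) allows all admissible ones. Hence any permeability result for zero circulations and smooth obstacles automatically extends to non-zero circulations. This applies to the permeable regimes of \cite{BLM,LM} when the reference obstacle is smooth.

\subsection{The Leray projection}

It is shown in \cite{LM} that the Leray projection of a dense porous medium is not uniformly bounded in $L^p$ for $p<2$. This does not conflict with Theorem~\ref{static}, where the datum is measured by the total variation of its curl. In that norm the Biot--Savart law is bounded with values in $L^p_\loc$, uniformly over all configurations in a fixed ball.

\subsection{Questions left open}

We do not address uniqueness for the limit evolution problems, which is why subsequences appear in Theorems~\ref{main} and~\ref{wall}. Theorem~\ref{static} involves only the $L^1$ norm of the vorticity, but we keep the assumption $p_0>2$ of \cite{LLL} in order to give a meaning to the product $\om\,\KR[\mu]$. Finally, when $\m(\So^k)$ does not tend to zero, we have identified the limit only for a row of disks. For obstacles filling a region, the velocities may oscillate, and the difficulties in homogenizing the transport equation described in \cite{DG} remain.

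\end{document}
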